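\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,scale={0.74,0.76},marginratio={1:1}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathrm{P}}
\newcommand{\bE}{\mathrm{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ed}{\mathrm{e}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\noise}{\,\xi(\dd\sigma,\dd y)}

\begin{document}

\title{A passive particle driven by the stochastic heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

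\begin{abstract}
A particle slides down a one-dimensional potential that solves the stochastic heat equation in equilibrium. Its velocity field is a white noise in space, and there is no molecular diffusion. We prove three results. First, the equation of motion has a unique solution, which is the limit of the regularized trajectories. Second, around every time, this solution is asymptotically a fractional Brownian motion of index $3/4$. Third, the largest displacement up to a long time $T$ is at least of order $T^{1/2}$ and at most $T^{0.99}$. The first two results answer questions of Huveneers and Simenhaus, who treated the noiseless heat equation.
\end{abstract}

\maketitle

\section{Introduction}

Little is known about the fluctuations of an unbiased walker in a one-dimensional environment that relaxes diffusively. On top of the symmetric exclusion process, at the symmetric point, the walker has zero speed \cite{HKT}. Any bound on its fluctuations at that point is listed as an open problem in \cite{CKR}. When the environment is sped up with respect to the walker, a fractional Brownian motion of index $3/4$ appears in the limit \cite{JM}. For weakly coupled walks in positively associated environments whose correlations decay fast enough, Baldasso, Hil\'ario, Kious and Teixeira \cite{BHKT} obtain a lower bound $n^{\beta}$ on the displacement, for some $\beta>0$. They ask whether an upper bound $n^{1-\beta}$ holds. This paper deals with the continuous Gaussian version of the problem.

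\bigskip
\textbf{Motivation ---}
Let $B$ be a two-sided Brownian motion, let $\xi$ be an independent space-time white noise, and consider
\begin{equation}\label{eq:model}
\begin{cases}
\partial_tV=\partial_{xx}V+\sqrt2\,\xi, & V(0,\cdot)=B,\\
\partial_tX_t=u(t,X_t),\quad u=-\partial_xV, & X_0=0.
\end{cases}
\end{equation}
The field $u$ is only a distribution. Huveneers and Simenhaus \cite{HS} asked whether $X$ can be defined, and what its behavior is on short and on long time scales. Following the heuristics of Bohr and Pikovsky \cite{BP} and the numerical study \cite{H}, they conjectured that
\begin{equation}\label{eq:conjecture}
h^{-3/4}(X_{t+h}-X_t)\;\xrightarrow[h\to0]{(law)}\;\cN\Big(0,\frac4{3\sqrt\pi}\Big)\qquad\text{for every }t\ge0 .
\end{equation}
For large $T$, one expects $X_T$ to be of order $T^{1/2}$, possibly with a logarithmic correction.

The theorems of \cite{HS} concern the model obtained by deleting $\xi$ from \eqref{eq:model}. The potential is then analytic at positive times. In that model, a Gaussian limit with exponent $3/4$ holds at $t=0$ only, and $T^{-1/2}X_{\theta T}$ converges as $T\to\infty$ to a process that follows the local minima of the potential.

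Here we keep the noise. We construct $X$, prove its uniqueness, and prove \eqref{eq:conjecture} in functional form, uniformly in $t$. For long times, we prove a lower bound of the predicted order $T^{1/2}$ and a polynomially sub-ballistic upper bound. The latter is the analogue, for \eqref{eq:model}, of the bound asked for in \cite{BHKT}. We do not obtain a matching upper bound, so the third question of \cite{HS} is only partly answered.

\bigskip
\textbf{Ideas of the proofs ---}
The fixed point argument of \cite{HS} is not available, because $\int_0^tu(r,x)\dd r$ has only Brownian regularity in $x$. We sort the noise by age and expand each slice to second order along the trajectory. The second order term is of critical size, but it is centered by parity. This step is close in spirit to stochastic sewing \cite{Le}. It shows that the difference $D$ of two approximate solutions is, up to a small error, a martingale with quadratic variation $2\int|D|$, as for a coalescing flow of Harris \cite{Harris}. We conclude by adapting the argument of Yamada and Watanabe \cite{YW}. See \cite{CHR} for the uniqueness problem when the random velocity field is a H\"older function.

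For the lower bound, we apply a Galilean transformation to the noise. Although $u$ is singular, this changes it only by a continuous function, which monotonicity lets us absorb in a shift of one Gaussian variable. Shifts of this kind are a standard tool in Gaussian percolation, see e.g.\ \cite{MV}.

For the upper bound, we use that a strip cannot be crossed in both directions at the same time. This slows the particle down by a fixed factor at each scale. The accumulation of such factors is the mechanism of Aizenman and Burchard \cite{AB}, and the use of crossings and of decoupling in the space direction follows \cite{HKT,BHKT}.

\bigskip
\textbf{Organization of this paper ---}
The results are stated in Section~\ref{sec:results}, and the properties of $u$ that we need are proved in Section~\ref{sec:environment}. Section~\ref{sec:apriori} contains the a priori estimates. The construction of $X$ and its short time behavior are the subject of Section~\ref{sec:short}, and the long time bounds that of Section~\ref{sec:long}.

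\section{Definitions and results}\label{sec:results}

Let $\xi$ be a white noise on $\R\times\R$ and let $(\cF_t)_{t\in\R}$ be its augmented filtration. We write $\|\cdot\|_p$ for the norm of $L^p(\bP)$ and $|\cdot|_2$ for that of $L^2(\R)$. Set
$$
P_t(x)=(4\pi t)^{-1/2}\ed^{-x^2/4t},\qquad k^\ell_\tau=-\sqrt2\,P'_{\tau+\ell^2}\qquad(\tau>0,\ \ell\ge0).
$$
For $\ell>0$ we define
\begin{equation}\label{eq:u}
u_\ell(t,x)=\int_{-\infty}^t\int_\R k^\ell_{t-\sigma}(x-y)\noise ,
\end{equation}
so that
\begin{equation}\label{eq:cov}
\bE\big(u_\ell(t,x)u_m(s,y)\big)=P_{|t-s|+\ell^2+m^2}(x-y).
\end{equation}
For $\ell=0$, formula \eqref{eq:u} defines a random distribution $u=u_0$. This is the field of \eqref{eq:model}, since $u(0,\cdot)$ is a white noise independent of the noise at positive times. Moreover $u_\ell=P_{\ell^2}\star u$ is the regularization proposed in \cite{HS}.

For $\ell>0$, the field $u_\ell$ is continuous, smooth in $x$, and $\sup_{0\le t\le T,\,x\in\R}|u_\ell(t,x)|/(1+|x|)^{1/2}$ has moments of all orders. Hence there is a unique $X^\ell$ such that
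$$
X^\ell_t=0\quad(t\le0),\qquad \partial_tX^\ell_t=u_\ell(t,X^\ell_t)\quad(t>0).
$$

Next, let $I_\ell(t,x)=\int_0^{t\vee0}u_\ell(r,x)\dd r$. This makes sense for $\ell=0$ too, and \eqref{eq:cov} gives, for $s,t\ge0$,
$$
\bE\big(I_0(t,x)-I_0(s,x)\big)^2=\frac4{3\sqrt\pi}|t-s|^{3/2},\qquad \bE\big(I_0(t,x)-I_0(t,y)\big)^2\le2t|x-y| .
$$
Thus $I_0(\cdot,0)$ is a fractional Brownian motion of index $3/4$. The field $I_0$ has a continuous version, and $I_\ell=P_{\ell^2}\star I_0\to I_0$ locally uniformly, almost surely.

By a \emph{path} we mean a continuous adapted process $(Y_t)_{t\in\R}$ that vanishes for $t\le0$. For $m\in[0,1]$ and $s\le t$, set
$$
A^m_{s,t}=I_m(t,Y_s)-I_m(s,Y_s),\qquad \cR^m_{s,t}=Y_t-Y_s-A^m_{s,t},
$$
$$
K_{p,T}(Y,m)=1+\sup_{t\le T,\ 0<t-s\le1}\Big(\frac{\|Y_t-Y_s\|_p}{(t-s)^{3/4}}+\frac{\|\cR^m_{s,t}\|_p}{(t-s)^{4/5}}\Big).
$$
The term $A^m_{s,t}$ is the displacement obtained by freezing the position at time $s$.

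\begin{proposition}\label{pro:apriori}
For every $p\ge2$ there is $C_p$ such that $K_{p,T}(X^\ell,\ell)\le C_p$ for all $\ell\in(0,1]$ and $T>0$.
\end{proposition}

We say that a path $X$ is a \emph{solution} of \eqref{eq:model} if $K_{p,T}(X,0)<\infty$ for all $p\ge2$ and $T>0$, and if for all $t\ge0$,
\begin{equation}\label{eq:solution}
X_t=\lim_{\ell\to0}\int_0^tu_\ell(r,X_r)\dd r\qquad\text{in probability}.
\end{equation}

\begin{theorem}\label{the:construction}
Equation \eqref{eq:model} has a unique solution $X$. As $\ell\to0$, $X^\ell$ converges to $X$ in probability, uniformly on compact sets. Moreover $K_{p,T}(X,0)\le C_p$ for all $p\ge2$ and $T>0$.
\end{theorem}

The next result contains the conjecture \eqref{eq:conjecture}.

\begin{theorem}\label{the:short}
For any family of deterministic times $t_h\ge0$, and for the topology of uniform convergence on compact sets,
$$
\Big(\frac{X_{t_h+\theta h}-X_{t_h}}{h^{3/4}}\Big)_{\theta\ge0}\;\xrightarrow[h\to0]{(law)}\;\Big(\int_0^\theta u(r,0)\dd r\Big)_{\theta\ge0}.
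$$
In addition, $\big|h^{-3/2}\,\bE(X_{t+h}-X_t)^2-\frac4{3\sqrt\pi}\big|\le Ch^{1/84}$ for all $t\ge0$ and $0<h\le1$.
\end{theorem}

For the long time behavior, let $X^*_T=\max_{0\le t\le T}|X_t|$.

\begin{theorem}\label{the:long}
There are constants $C,c>0$, and $C_R>0$ for each $R\ge1$, such that the following holds.

1. For all $T\ge1$ and every interval $J$,
$$
\bP\big(X_T\in J,\ X^*_T<R\sqrt T\big)\le C_R\frac{|J|}{\sqrt T}.
$$
In particular, $\bP(X^*_T\le\delta\sqrt T)\le C\delta$ for all $\delta>0$.

2. We have $\limsup_{T\to\infty}T^{-1/2}\,\bE|X_T|>0$, and $\bE|X_T|\ge c\sqrt T/\log T$ for all large $T$.

3. For all $T\ge1$,
$$
\bP\big(X^*_T>T^{0.99}\big)\le C\exp(-cT^{1/10}).
$$
In particular, almost surely $|X_T|\le 2T^{0.99}$ for all large $T$.
\end{theorem}

\begin{remark}
We prove Theorem~\ref{the:long} for $X^\ell$, with constants independent of $\ell\in(0,1]$. By the scaling described in the appendix of \cite{HS}, it therefore also applies to the smooth model $\partial_tS_t=\lambda u_1(t,S_t)$ with $0<\lambda\le1$, in the time unit $\lambda^{-4}$ and the length unit $\lambda^{-2}$. The exponent $0.99$ has not been optimized, but our method does not reach $1/2$.
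\end{remark}

\section{Description of the environment}\label{sec:environment}

Throughout, the constants $C,c>0$ may change from line to line and never depend on $\ell\in(0,1]$.

\bigskip
\textbf{Symmetries and monotonicity.}
By \eqref{eq:cov}, the law of $u_\ell$ is invariant under space-time translations, and under the two maps sending $u_\ell(t,x)$ to $-u_\ell(t,-x)$ and to $-u_\ell(-t,x)$. A \emph{trajectory} of a continuous field $f$, locally Lipschitz in $x$, is a solution of $\partial_t\gamma_t=f(t,\gamma_t)$. Two trajectories that meet coincide. The trajectory issued from a given point is a nondecreasing function of $f$.

Pitt's theorem \cite{Pitt} states that bounded nondecreasing functions of a Gaussian vector with nonnegative covariances are nonnegatively correlated. By piecewise linear interpolation of $u_\ell$, it applies to monotone functions of the positions and maxima of its trajectories.

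\bigskip
\textbf{The field near a path.}
For $0\le\ell'\le\ell$ and $j\ge0$, scaling gives
\begin{equation}\label{eq:kernel}
|\partial^jk^\ell_\tau|_2\le C_j\tau^{-\frac34-\frac j2},\qquad |\partial^j(k^\ell_\tau-k^{\ell'}_\tau)|_2\le C_j\ell^2\tau^{-\frac74-\frac j2}.
\end{equation}
For $0\le a<b\le\infty$, let $u_\ell^{a,b}(t,x)$ be the part of the integral \eqref{eq:u} where the age $t-\sigma$ lies between $a$ and $b$. The field $u_\ell^{a,b}(t,\cdot)$ is independent of $\cF_{t-b}$. If $a>0$, it is smooth even for $\ell=0$.

Fix $p\ge2$, $T>0$, $m\in[0,1]$ and a path $Y$ with $K:=K_{p,T}(Y,m)<\infty$. Let $\Lambda=\log(\ed+K)$. We write $Z=O(\mu)$ if
$$
\|Z\|_q\le C_q\Lambda^n\mu\qquad\text{for all }q<\infty,
$$
where $C_q$ depends only on $q$ and $n$ is an absolute constant. By H\"older's inequality, such estimates can be multiplied.

\begin{lemma}\label{lem:near}
Let $r\le T$, $0<a\le1$, $a<b\le\infty$ and $0\le\ell'\le\ell\le1$. Let $\rho\ge0$ be any random variable with $\bE\rho\le CKa^{1/2}$, and let $J=[Y_r-\rho,Y_r+\rho]$. Then, for $j=0,1,2$,
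$$
\sup_J|\partial_x^ju_\ell^{a,b}(r,\cdot)|=O(a^{-\frac14-\frac j2}),\qquad \sup_J|(u_\ell^{a,\infty}-u_{\ell'}^{a,\infty})(r,\cdot)|=O(\ell^2a^{-\frac54}).
$$
By interpolation between $j=0$ and $j=1$, for $x,x'\in J$,
\begin{equation}\label{eq:holder}
|u_\ell^{a,b}(r,x)-u_\ell^{a,b}(r,x')|\le O(a^{-7/10})\,|x-x'|^{9/10}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:kernel}, it suffices to show that $\sup_J|G|=O(a^{-1/4})$ whenever
$$
G(x)=\int_{-\infty}^{r-a}\int_\R g_{r-\sigma}(x-y)\noise,\qquad |g_\tau|_2\le\tau^{-3/4},\quad|g'_\tau|_2\le\tau^{-5/4}.
$$
Write $G=\sum_dG_d$, where $d\in\{a,2a,4a,\dots\}$ and $G_d$ collects the ages in $[d,2d]$. The process $G_d$ is stationary and independent of $\cF_{r-2d}$. Hence $z\mapsto d^{1/4}G_d(Y_{r-2d}+z\sqrt d)$ is a stationary Gaussian process, and both this process and its derivative have variance at most $C$. Its suprema over unit intervals have uniformly Gaussian tails. Therefore
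$$
|G_d(Y_{r-2d}+z)|\le Z_d\,d^{-1/4}\log(\ed+|z|/\sqrt d)\quad\text{for all }z,\qquad\text{with }\|Z_d\|_q\le C_q .
$$
Now $\bE(\rho+|Y_r-Y_{r-2d}|)\le CK(\sqrt d+d)$. Moreover, if $W\ge0$ and $\bE W\le N$, then
$$
\|\log(\ed+W)\|_q\le\log(\ed+N)+\|\log(1+W/N)\|_q\le C_q\log(\ed+N).
$$
So $\|\sup_J|G_d|\|_q\le C_q\Lambda d^{-1/4}\log(\ed+d)$, and we sum over $d$.
\end{proof}

\bigskip
\textbf{Raising the field.}
Given $S\ge1$ and $x_0\in\R$, the variable $\cN=P_{2S}(0)^{-1/2}u_{\sqrt S}(0,x_0)$ is standard normal. The field $u_\ell-\cN H$ is independent of $\cN$, where $H(t,x)=\bE(\cN u_\ell(t,x))$. By \eqref{eq:cov},
\begin{equation}\label{eq:H}
H(t,x)\ge c_RS^{-1/4}\qquad\text{for }0\le t\le S,\quad|x-x_0|\le R\sqrt S .
\end{equation}

\bigskip
\textbf{Galilean transformations.}
For $v>0$, let $\xi'$ be the image of $\xi$ under $(\sigma,y)\mapsto(\sigma,y+v\sigma^+)$, where $\sigma^+=\sigma\vee0$. It is again a white noise. Let $u'_\ell$ be defined by \eqref{eq:u} with $\xi'$ in place of $\xi$, and set
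$$
\zeta(t,x)=u'_\ell(t,x+vt)-u_\ell(t,x),\qquad t\ge0 .
$$

\begin{lemma}\label{lem:shear}
For all $T>0$ and $R\ge1$,
$$
\bE\sup\big\{|\zeta(t,x)|:0\le t\le T,\ |x|\le R\sqrt T\big\}\le C_R\,v\,T^{1/4}.
$$
\end{lemma}

\begin{proof}
We have $\zeta(t,x)=\int_{-\infty}^t\int_\R g(t,\sigma,x-y)\noise$ with
$$
g(t,\sigma,z)=k^\ell_{t-\sigma}\big(z+v(t-\sigma^+)\big)-k^\ell_{t-\sigma}(z).
$$
Let $\tau=t-\sigma$. Since $0\le t-\sigma^+\le\tau$ and $\partial_\tau k^\ell_\tau=\partial^2k^\ell_\tau$, the bounds \eqref{eq:kernel} give
$$
|g|_2\le Cv\tau^{-1/4},\qquad|\partial_zg|_2\le Cv\tau^{-3/4},\qquad|\partial_tg|_2\le Cv\tau^{-5/4}.
$$
Take two points $(t,x)$ and $(t',x')$, and let $\delta=|t-t'|+|x-x'|^2$. We use the first bound for $\sigma\ge(t\vee t')-2\delta$ and the other two for earlier $\sigma$. This yields
$$
\bE\big(\zeta(t,x)-\zeta(t',x')\big)^2\le Cv^2\Big(\int_0^{2\delta}\frac{\dd\tau}{\tau^{1/2}}+\int_\delta^\infty\Big(\frac{\delta}{\tau^{3/2}}+\frac{\delta^2}{\tau^{5/2}}\Big)\dd\tau\Big)\le Cv^2\delta^{1/2}.
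$$
Since $\zeta(0,\cdot)=0$, the claim follows from Dudley's entropy bound \cite{LT}.
\end{proof}

\bigskip
\textbf{Decoupling in space.}
Over times much shorter than $w^2$, regions at distance of order $w$ are almost independent.

\begin{lemma}\label{lem:decoupling}
Let $w\ge20$ and $1\le T\le w^2$. Let $J_1,\dots,J_N$ be intervals of length $w$ at mutual distances at least $w/10$. On a larger probability space, there are independent copies $u^{(1)},\dots,u^{(N)}$ of $(u_\ell(t,\cdot))_{t\ge0}$ such that
$$
\bP\big(u_\ell\le u^{(j)}\text{ on }[0,T]\times J_j\text{ for all }j\big)\ge1-CNw^3\ed^{-cw^2/T}.
$$
\end{lemma}

\begin{proof}
For $t\ge0$,
$$
u_\ell(t,x)=\big(P_{t+\ell^2}\star u(0,\cdot)\big)(x)+\int_0^t\int_\R k^\ell_{t-\sigma}(x-y)\noise .
$$
Define $\tilde u^{(j)}$ by the same formula, keeping the white noises $u(0,\cdot)$ and $\xi$ within distance $w/20$ of $J_j$, and using fresh independent noises elsewhere. The fields $\tilde u^{(j)}$ are independent copies of $u_\ell$.

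On $[0,T]\times J_j$, the difference $f=u_\ell-\tilde u^{(j)}$ only involves the kernels at arguments $|z|\ge w/20\ge1$. There, $|\partial^iP_\tau(z)|\le C_i\ed^{-z^2/16T}$ for $\tau\le2T$. So $\|f(t,x)\|_2\le CT\ed^{-cw^2/T}$, and on each unit square
$$
\|f(t,x)-f(t',x')\|_2\le CT\ed^{-cw^2/T}\big(|t-t'|^{1/2}+|x-x'|\big).
$$
Dudley's bound, summed over the squares, gives $\bE\sup_{[0,T]\times J_j}|f|\le\varepsilon:=Cw^5\ed^{-cw^2/T}$.

Let $\cN_j,H_j$ be associated with $\tilde u^{(j)}$ as in \eqref{eq:H}, with $S=w^2$ and $x_0\in J_j$. The laws $\cN(0,1)$ and $\cN(\sqrt\varepsilon,1)$ are at total variation distance at most $\sqrt\varepsilon$. Using $\cN_j$ and extra randomness, we can thus build a standard normal variable $\cN_j'$ that equals $\cN_j+\sqrt\varepsilon$ with probability at least $1-\sqrt\varepsilon$. The fields $u^{(j)}=\tilde u^{(j)}+(\cN_j'-\cN_j)H_j$ are still independent copies of $u_\ell$. Since $H_j\ge cw^{-1/2}$ on $[0,T]\times J_j$, Markov's inequality shows that the domination fails there with probability at most $C\sqrt{w\varepsilon}$.
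\end{proof}

\section{Proof of Proposition~\ref{pro:apriori}}\label{sec:apriori}

We keep the path $Y$ and the notation $p,T,m,K,\Lambda,O(\cdot)$ of Section~\ref{sec:environment}. In this section,
$$
0\le s\le t\le T,\qquad t-s\le h\le1,\qquad0<a\le h .
$$
We first record an elementary bound. If $Z_r$ is $\cF_r$-measurable, $\bE(Z_r|\cF_{r-b})=0$ and $\|Z_r\|_p\le\mu$ for all $r\in[s,t]$, then
\begin{equation}\label{eq:lag}
\Big\|\int_s^tZ_r\dd r\Big\|_p\le C_p\,\mu\sqrt{bh}.
\end{equation}
This is clear if $h\le b$. Otherwise, write the integral as $\int_0^b\sum_{i\ge0}Z_{s+\theta+ib}\one_{\{s+\theta+ib\le t\}}\dd\theta$. The sum consists of at most $2h/b$ martingale differences, and Burkholder's inequality applies.

\begin{lemma}\label{lem:frozen}
For $\ell\in(0,1]$, we have $\int_s^tu_\ell^{0,a}(r,Y_s)\dd r=O(a^{1/4}h^{1/2})$. For $\ell\in[0,1]$, we have $A^\ell_{s,t}=O(h^{3/4})$, and this holds also if $s<0$.
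\end{lemma}

\begin{proof}
The noise after time $s$ contributes
$$
\int_s^t\int_\R\Big(\int_0^{a\wedge(t-\sigma)}k^\ell_\tau(Y_s-y)\dd\tau\Big)\noise .
$$
This variable is Gaussian, with variance at most $Cha^{1/2}$ by \eqref{eq:kernel}. The rest is $\int_s^{t\wedge(s+a)}u_\ell^{r-s,a}(r,Y_s)\dd r$. By Lemma~\ref{lem:near} with $\rho=|Y_r-Y_s|$, the integrand is $O((r-s)^{-1/4})$, so the integral is $O(a^{3/4})$. This proves the first claim.

For the second one, take $a=h$ and add $\int_s^tu_\ell^{h,\infty}(r,Y_s)\dd r=O(h^{3/4})$. The case $\ell=0$ follows from Fatou's lemma. If $s<0$, then $A^\ell_{s,t}=A^\ell_{0,t\vee0}$.
\end{proof}

The next lemma is the main estimate. Let $\Phi_\tau(x)=\int_{-\infty}^xP_\tau$ and $\Phi_0=\one_{(0,\infty)}$, and define the It\^o integral
\begin{equation}\label{eq:W}
W^a_{s,t}(Y)=\sqrt2\int_{s-a}^t\int_\R\big(\Phi_{(s-\sigma)^+}-\Phi_{a\wedge(t-\sigma)}\big)(Y_\sigma-y)\noise .
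\end{equation}

\begin{lemma}\label{lem:young}
For $\ell\in(0,1]$, with $C$ depending only on $p$,
\begin{align}
\Big\|\int_s^tu_\ell^{0,a}(r,Y_r)\dd r\Big\|_p&\le C\Lambda^n\big(a^{1/4}h^{1/2}+K^{9/10}a^{1/50}h\big),\label{eq:young1}\\
\Big\|\int_s^tu_\ell^{0,a}(r,Y_r)\dd r-W^a_{s,t}(Y)\Big\|_p&\le CK\Lambda^n\big((ah)^{1/2}+a^{1/50}h+(\ell h)^{1/2}\big).\label{eq:young2}
\end{align}
\end{lemma}

\begin{proof}
Write $u_\ell^{0,a}=\sum_bf_b$, where $f_b=u_\ell^{b/2,b}$ and $b\in\{a,a/2,a/4,\dots\}$. The sum converges in $L^1(\dd r\otimes\bP)$ when evaluated at $(r,Y_r)$, since $u_\ell^{0,b}$ and its derivative have variance at most $C_\ell\,b$.

\smallskip
1. \emph{Expansion of one slice.} Fix $r$ and $b$, and abbreviate $x=Y_{r-b}$, $A=A^m_{r-b,r}$ and $\cR=\cR^m_{r-b,r}$. Thus $Y_r=x+A+\cR$. Define $\cE_b(r)$ by
\begin{equation}\label{eq:taylor}
f_b(r,Y_r)=f_b(r,x)+\partial_xf_b(r,x)\,A+\cE_b(r).
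\end{equation}
We apply Lemma~\ref{lem:near} with $\rho=|Y_r-x|+|\cR|$. We compare $f_b(r,Y_r)$ with $f_b(r,x+A)$ by \eqref{eq:holder}, and expand the latter around $x$. This gives
$$
|\cE_b(r)|\le O(b^{-7/10})|\cR|^{9/10}+O(b^{-5/4})A^2 .
$$
Since $\|\cR\|_p\le Kb^{4/5}$ and $A=O(b^{3/4})$, H\"older's inequality yields
\begin{equation}\label{eq:Eb}
\|\cE_b(r)\|_p\le C\Lambda^nK^{9/10}b^{1/50}.
\end{equation}

\smallskip
2. \emph{The first two terms are centered.} Given $\cF_{r-b}$, the point $x$ is fixed, and $f_b(r,x)$ is a centered Gaussian variable with variance at most $Cb^{-1/2}$. By \eqref{eq:lag},
\begin{equation}\label{eq:first}
\Big\|\int_s^tf_b(r,Y_{r-b})\dd r\Big\|_p\le Cb^{1/4}h^{1/2}.
\end{equation}
Given $\cF_{r-b}$, the variable $\partial_xf_b(r,x)$ is centered too. Its covariance with $A$ is an integral of scalar products $\int_\R(k^\ell_\tau)'\,k^m_{\tau'}$. These vanish, because $(k^\ell_\tau)'$ is even and $k^m_{\tau'}$ is odd. Hence
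$$
\bE\big(\partial_xf_b(r,x)A\,\big|\,\cF_{r-b}\big)=0 .
$$
For $m=0$, this identity is obtained by passing to the limit in $A^{m'}_{r-b,r}$ as $m'\to0$, using Lemma~\ref{lem:frozen}. Since $\partial_xf_b(r,x)A=O(1)$, \eqref{eq:lag} bounds the time integral of this term by $C\Lambda^n(bh)^{1/2}$ in $L^p$. Summing over $b$, and using \eqref{eq:Eb}, we obtain
\begin{equation}\label{eq:reduced}
\Big\|\int_s^tu_\ell^{0,a}(r,Y_r)\dd r-\sum_b\int_s^tf_b(r,Y_{r-b})\dd r\Big\|_p\le C\Lambda^n\big((ah)^{1/2}+K^{9/10}a^{1/50}h\big).
\end{equation}
Together with \eqref{eq:first}, this proves \eqref{eq:young1}.

\smallskip
3. \emph{The It\^o integral.} For $\tau\in(0,a]$, let $b(\tau)$ be the value of $b$ with $b/2<\tau\le b$. By the stochastic Fubini theorem, the sum in \eqref{eq:reduced} equals
$$
\int_{s-a}^t\int_\R\Big(\int_{(s-\sigma)^+}^{a\wedge(t-\sigma)}k^\ell_\tau\big(Y_{\sigma+\tau-b(\tau)}-y\big)\dd\tau\Big)\noise .
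$$
The integrand is adapted, because $\sigma+\tau-b(\tau)\in[\sigma-\tau,\sigma]$. We make two replacements, and measure the change of the integrand in $L^p(\bP;L^2(\dd y))$.

Replacing $Y_{\sigma+\tau-b(\tau)}$ by $Y_\sigma$ costs at most $CK\int_0^a\tau^{-5/4}\tau^{3/4}\dd\tau\le CKa^{1/2}$. Replacing then $k^\ell$ by $k^0$ costs at most $C\int_0^\infty(\tau^{-3/4}\wedge\ell^2\tau^{-7/4})\dd\tau\le C\ell^{1/2}$. Since $k^0_\tau=-\sqrt2\,\partial_\tau\Phi_\tau$, the resulting integral is $W^a_{s,t}(Y)$. The Burkholder--Davis--Gundy (BDG) inequality now gives \eqref{eq:young2}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:apriori}]
Take $Y=X^\ell$ and $m=\ell$. Then $K<\infty$, since $\sup_{0\le r\le T}|u_\ell(r,Y_{r'})|$ has moments of all orders, uniformly in $r'\le T$. In the supremum defining $K$, we may assume that $s\ge0$. With $h=t-s$ and $a=h^{6/5}$,
$$
\cR^\ell_{s,t}=\int_s^t\big(u_\ell^{a,\infty}(r,Y_r)-u_\ell^{a,\infty}(r,Y_s)\big)\dd r+\int_s^tu_\ell^{0,a}(r,Y_r)\dd r-\int_s^tu_\ell^{0,a}(r,Y_s)\dd r .
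$$
Since $h^{3/4}\le a^{1/2}$, we may use \eqref{eq:holder} with $\rho=|Y_r-Y_s|$. It bounds the $L^p$ norm of the first term by
$$
C\Lambda^nh\,a^{-7/10}(Kh^{3/4})^{9/10}=C\Lambda^nK^{9/10}h^{0.835}.
$$
As $a^{1/4}h^{1/2}=h^{4/5}$, \eqref{eq:young1} and Lemma~\ref{lem:frozen} bound the other two terms by $C\Lambda^nK^{9/10}h^{4/5}$. Finally, $Y_t-Y_s=\cR^\ell_{s,t}+O(h^{3/4})$ by Lemma~\ref{lem:frozen}. Hence
$$
K\le CK^{9/10}\log^n(\ed+K),
$$
with $C$ depending only on $p$. This bounds $K$.
\end{proof}

\section{Proof of Theorem~\ref{the:construction} and Theorem~\ref{the:short}}\label{sec:short}

Fix $T>0$ and $h_0\in(0,1)$. Let each of $Y$ and $Y'$ be either a solution, or one of the paths $X^\ell$ with $\ell\le h_0^2$. In Lemmas~\ref{lem:difference} and~\ref{lem:YW}, constants may depend on $T$ and on the numbers $K_{p,T}$ of the two paths, but not on $h_0$. Set
$$
D=Y-Y',\qquad M_t=\sqrt2\int_0^t\int_\R\big(\one_{\{y<Y_\sigma\}}-\one_{\{y<Y'_\sigma\}}\big)\noise,\qquad Q=D-M .
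$$
The process $M$ is a continuous martingale, and
\begin{equation}\label{eq:bracket}
\langle M\rangle_t=2\int_0^t|D_r|\dd r .
\end{equation}

\begin{lemma}\label{lem:difference}
Let $h_0\le h\le1$, $0\le s\le t\le(s+h)\wedge T$ and $E=\{|D_s|\le h^{7/8}\}$. Then
$$
\one_E(Q_t-Q_s)=O(h^{1.02}).
$$
\end{lemma}

\begin{proof}
Let $a=h^{1.1}$. For $\ell\le h^2$, \eqref{eq:young2} and Lemma~\ref{lem:near} give
$$
\int_s^tu_\ell(r,Y_r)\dd r=\int_s^tu_0^{a,\infty}(r,Y_r)\dd r+W^a_{s,t}(Y)+O(h^{1.02}).
$$
The left-hand side can be replaced by $Y_t-Y_s$. This is immediate if $Y=X^\ell$, and follows from \eqref{eq:solution} and Fatou's lemma if $Y$ is a solution. Subtracting the same expansion for $Y'$, we get
$$
Q_t-Q_s=U_1+U_2+U_3+O(h^{1.02}).
$$
Here $U_1$ is the contribution of $\sigma\in[s-a,s]$ to $W^a_{s,t}(Y)-W^a_{s,t}(Y')$, and
\begin{align*}
U_2&=-\sqrt2\int_s^t\int_\R\big(\Phi_{a\wedge(t-\sigma)}(Y_\sigma-y)-\Phi_{a\wedge(t-\sigma)}(Y'_\sigma-y)\big)\noise,\\
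U_3&=\int_s^t\big(u_0^{a,\infty}(r,Y_r)-u_0^{a,\infty}(r,Y'_r)\big)\dd r .
\end{align*}
We shall use that $|\Phi_\tau(x-\cdot)-\Phi_\tau(x'-\cdot)|_2\le C\tau^{-1/4}|x-x'|$.

The variable $Z=|D_{s-a}|+a^{3/4}$ is $\cF_{s-a}$-measurable, and $D_\sigma/Z=O(1)$ for $\sigma\in[s-a,s]$. The integrand of $U_1$ has $L^2(\dd y)$ norm at most $C(s-\sigma)^{-1/4}|D_\sigma|$. So BDG gives $U_1/Z=O(a^{1/4})$. Since $\one_EZ=O(a^{3/4})$, we obtain $\one_EU_1=O(a)$.

Suppose now that, for some $\beta\in[3/4,7/8]$,
\begin{equation}\label{eq:beta}
\one_ED_r=O(h^\beta)\qquad\text{for }s\le r\le(s+h)\wedge T .
\end{equation}
Since $E\in\cF_s$, BDG gives
$$
\one_EU_2=O\big(h^\beta(a^{1/4}+h^{1/2}a^{-1/4})\big)=O(h^{\beta+0.225}),\qquad\one_E(M_t-M_s)=O(h^{(1+\beta)/2}).
$$
Lemma~\ref{lem:near} with $\rho=\one_E|D_r|$ gives $\one_EU_3=O(h^{1+\beta}a^{-3/4})=O(h^{\beta+0.175})$. Altogether,
$$
\one_E(Q_t-Q_s)=O(h^{\beta+0.175}+h^{1.02}).
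$$
We know that \eqref{eq:beta} holds with $\beta=3/4$. The bounds just obtained on $Q$ and $M$ then show that it holds with $\beta=7/8$. With this value, the last display is the claim.
\end{proof}

\begin{lemma}\label{lem:YW}
For every small enough $\eta>0$,
$$
\bP\Big(\sup_{t\le T}|D_t|\ge\eta\Big)\le C\eta+\frac{\varepsilon(h_0)}{\eta},
$$
where $\varepsilon(h_0)\to0$ as $h_0\to0$.
\end{lemma}

\begin{proof}
Let $\kappa=1/100$. We may assume that $h_0<\eta$.

\smallskip
1. \emph{A pathwise bound.} We claim that, with probability at least $1-C\eta$,
\begin{equation}\label{eq:pathwise}
|Q_t-Q_s|\le h^{1+\kappa}\quad\text{whenever }h_0\le h\le\eta,\ \ 0\le s\le t\le(s+h)\wedge T,\ \ |D_s|\le h .
\end{equation}
Let $g\in[h_0,4\eta]$ be a power of $2$. We use Lemma~\ref{lem:difference}, Markov's inequality with a high moment, and a union bound. With probability at least $1-Cg$, we get $|Q_t-Q_s|\le g^{1.015}$ for all $s\le t\le s+g$ in $g^3\Z\cap[0,T]$ such that $|D_s|\le g^{7/8}$.

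By Kolmogorov's criterion, the $\frac25$-H\"older norms of $D$ and $M$ on $[0,T]$ have bounded moments. Hence, with probability at least $1-Cg$, both processes oscillate by at most $g^{1.1}$ on every interval of length $g^3$.

These two events hold for all $g$ with probability at least $1-C\eta$. Given $h,s,t$ as in \eqref{eq:pathwise}, choose $g\in[2h,4h)$ and round $s,t$ down to $g^3\Z$. For small $\eta$, this gives $|Q_t-Q_s|\le g^{1.015}+4g^{1.1}\le h^{1+\kappa}$, as claimed.

\smallskip
2. \emph{Steps adapted to the size of $D$.} Let $\tau_\star$ be the minimum of $T$, of the first time at which $|D|=\eta$, and of the infimum of the times $t$ at which \eqref{eq:pathwise} fails for some $s$ and $h$. This is a stopping time, and by continuity \eqref{eq:pathwise} holds for $t\le\tau_\star$. Define $\tau_0=0$ and
$$
H_j=|D_{\tau_j}|\vee h_0,\qquad\tau_{j+1}=\tau_\star\wedge(\tau_j+H_j)\wedge\inf\{t>\tau_j:|M_t-M_{\tau_j}|=H_j/2\}.
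$$
This sequence reaches $\tau_\star$ in finitely many steps. Let $\delta_j$, $\mu_j$ and $q_j$ be the increments of time, of $M$ and of $\langle M\rangle$ over $[\tau_j,\tau_{j+1}]$. Then
\begin{equation}\label{eq:mart}
\bE(\mu_j|\cF_{\tau_j})=0,\qquad\bE(\mu_j^2|\cF_{\tau_j})=\bE(q_j|\cF_{\tau_j}).
\end{equation}
During this step, $|D-D_{\tau_j}|\le H_j/2+H_j^{1+\kappa}\le3H_j/4$. By \eqref{eq:bracket},
\begin{equation}\label{eq:qj}
q_j\le4H_j\delta_j,\qquad\text{and}\qquad q_j\ge H_j\delta_j/2\quad\text{if }H_j>h_0 .
\end{equation}
If $\tau_{j+1}<\tau_\star$, then $\delta_j=H_j$ or $|\mu_j|=H_j/2$. So $H_j^2\le H_j\delta_j+4\mu_j^2$, and by \eqref{eq:qj},
\begin{equation}\label{eq:complete}
H_j^{1+\kappa}\le h_0^\kappa\delta_j+H_j^{\kappa-1}(2q_j+4\mu_j^2).
\end{equation}
For the last step, $H_j\le h_0\vee4|D_{\tau_\star}|$, and therefore
\begin{equation}\label{eq:last}
H_j^{1+\kappa}\le h_0+16|D_{\tau_\star}|^{1+\kappa}.
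\end{equation}

\smallskip
3. \emph{A Yamada--Watanabe function.} Let $\theta=1/\log(1+1/h_0)$ and $L=48/\kappa$, and set
$$
\psi_0(z)=\theta\int_0^{|z|}\log(1+y/h_0)\dd y,\qquad\psi(z)=\psi_0(z)-L|z|^{1+\kappa}.
$$
As $h_0\to0$, $\psi_0(z)\to|z|$ uniformly on $[-1,1]$. For small $\eta$, we have $|\psi'|\le2$ on $[-2\eta,2\eta]$. The function $\psi'$ is absolutely continuous. If $|z-D_{\tau_j}|\le H_j/2$, then $|z|+h_0\ge H_j/2$ and $|z|\le2H_j$, so that
$$
\psi''(z)\le2\theta H_j^{-1}-24H_j^{\kappa-1}\qquad(z\ne0).
$$
By Taylor's formula and \eqref{eq:pathwise}, for $\tau_j<\tau_\star$,
$$
\psi(D_{\tau_{j+1}})-\psi(D_{\tau_j})\le\psi'(D_{\tau_j})\mu_j+\big(\theta H_j^{-1}-12H_j^{\kappa-1}\big)\mu_j^2+2H_j^{1+\kappa}.
$$
We bound the last term by \eqref{eq:complete} or \eqref{eq:last}, sum over $j$ and take expectations. All the sums are integrable, since $H_j\ge h_0$ and $\sum_jq_j\le2\eta T$. By \eqref{eq:mart}, the terms containing $H_j^{\kappa-1}$ have a nonpositive total expectation. By \eqref{eq:qj}, $\sum_jq_j/H_j\le4T$. Thus
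$$
\bE\,\psi_0(D_{\tau_\star})-(L+32)\,\bE|D_{\tau_\star}|^{1+\kappa}\le(4\theta+2h_0^\kappa)T+2h_0 .
$$
If $(L+32)\eta^\kappa\le1/2$, it follows that $\bE|D_{\tau_\star}|\le\varepsilon(h_0)$ with $\varepsilon(h_0)\to0$. On the event \eqref{eq:pathwise}, $\sup_{t\le T}|D_t|\ge\eta$ implies $|D_{\tau_\star}|=\eta$. Markov's inequality ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:construction}]
Apply Lemma~\ref{lem:YW} to two solutions, and let $h_0\to0$ and then $\eta\to0$. This proves uniqueness. Applied to $X^\ell$ and $X^{\ell'}$, and combined with Proposition~\ref{pro:apriori}, the lemma shows that $(X^\ell)$ is Cauchy in probability for the uniform norm on $[0,T]$. Its limit $X$ is a path. Since $I_\ell\to I_0$ locally uniformly, Fatou's lemma gives $K_{p,T}(X,0)\le C_p$.

It remains to check \eqref{eq:solution}. Let $0<m\le\ell\le1$. We split both $u_\ell$ and $u_m$ at the age $a=\ell$, and use \eqref{eq:young1} and Lemma~\ref{lem:near} on intervals of length at most $1$. For $t\le T$, we get
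$$
\Big\|\int_0^tu_\ell(r,X^m_r)\dd r-X^m_t\Big\|_2=\Big\|\int_0^t(u_\ell-u_m)(r,X^m_r)\dd r\Big\|_2\le C_T\,\ell^{1/50}.
$$
Let $m\to0$, and then $\ell\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:short}]
Fix $\theta_0\ge1$, and let $0\le\theta\le\theta_0$ and $t\ge0$. For small $h$, set $g=h^{20/21}$ and $s=t-g$, which may be negative. Then
$$
X_{t+\theta h}-X_t=I_0(t+\theta h,X_s)-I_0(t,X_s)+\cR^0_{s,t+\theta h}-\cR^0_{s,t}.
$$
The last two terms are $O(g^{4/5})=O(h^{16/21})$. Next, decompose
$$
I_0(t+\theta h,x)-I_0(t,x)=F_\theta(x)+\int_t^{t+\theta h}u_0^{r-s,\infty}(r,x)\dd r .
$$
The field $F$ is stationary in $x$ and depends only on the noise after time $s$. Hence $(F_\theta(X_s))_\theta$ has the law of $(F_\theta(0))_\theta$. The integral is $O(hg^{-1/4})=O(h^{16/21})$, both at $x=X_s$ by Lemma~\ref{lem:near}, and at $x=0$ by \eqref{eq:kernel}. Finally, the process $h^{-3/4}(I_0(t+\theta h,0)-I_0(t,0))$ has exactly the law of $I_0(\theta,0)$.

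All these bounds are uniform in $t$, and $\frac{16}{21}-\frac34=\frac1{84}$. This proves the convergence of the finite-dimensional distributions and the estimate on the second moment. Tightness follows from $K_{p,T}(X,0)\le C_p$ and Kolmogorov's criterion.
\end{proof}

\section{Proof of Theorem~\ref{the:long}}\label{sec:long}

We fix $\ell\in(0,1]$ and write $X$ for $X^\ell$. The estimates will be uniform in $\ell$. They pass to the limit $\ell\to0$ by Theorem~\ref{the:construction}, using the portmanteau theorem for items 1 and 3, and the moment bounds of Proposition~\ref{pro:apriori} for item 2.

\begin{proof}[Proof of item 1]
Let $L=R\sqrt T$ and $\cB=[0,T]\times[-L,L]$. Given a field $f$, consider its trajectory issued from the origin, stopped when it hits $\pm L$. Let $\Gamma(f)$ be its position at time $T$. This is a nondecreasing function of the restriction of $f$ to $\cB$. Since $\Gamma(u_\ell)=X_T$ when $X^*_T<L$, it suffices to show that
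\begin{equation}\label{eq:goal}
\bP\big(z<\Gamma(u_\ell)\le z+\varepsilon\sqrt T\big)\le C_R\,\varepsilon\qquad\text{whenever }-L\le z<z+\varepsilon\sqrt T<L .
\end{equation}

Take $v=\varepsilon/\sqrt T$ in Lemma~\ref{lem:shear}, and let
$$
\tilde u(t,x)=u'_\ell(t,x+vt)-v=u_\ell(t,x)+\zeta(t,x)-v .
$$
If $\gamma$ is a trajectory of $\tilde u$, then $\gamma_t+vt$ is a trajectory of $u'_\ell$. Therefore $\Gamma(\tilde u)>z$ implies $\Gamma(u'_\ell)>z+vT$. Indeed, the trajectory of $u'_\ell$ stays to the right of that of $\tilde u$. So either it is stopped at $L$, or neither is stopped and the two final positions differ by $vT$. Since $u'_\ell$ has the law of $u_\ell$, the left-hand side of \eqref{eq:goal} is at most
\begin{equation}\label{eq:compare}
\bP(\Gamma(u_\ell)>z)-\bP(\Gamma(\tilde u)>z)\le\bP\big(\Gamma(\tilde u)\le z<\Gamma(u_\ell)\big).
\end{equation}

Take $\cN$ and $H$ as in \eqref{eq:H}, with $S=T$ and $x_0=0$. The fields $u^\perp=u_\ell-\cN H$ and $\zeta^\perp=\zeta-\cN\,\bE(\cN\zeta)$ are jointly independent of $\cN$. By Lemma~\ref{lem:shear}, and since $T\ge1$,
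$$
\sup_\cB|\bE(\cN\zeta)|+\bE\sup_\cB|\zeta^\perp|+v\le C_R\,\varepsilon\,T^{-1/4}.
$$
Hence, by \eqref{eq:H}, there is a function $Z\ge0$ of $\zeta^\perp$, with $\bE Z\le C_R$, such that
$$
\tilde u\ge u^\perp+\big(\cN-\varepsilon Z(1+|\cN|)\big)H\qquad\text{on }\cB .
$$
Let $n_\star=\inf\{n\in\R:\Gamma(u^\perp+nH)>z\}$. By monotonicity, the event on the right of \eqref{eq:compare} implies
$$
n_\star\le\cN\le n_\star+\varepsilon Z(1+|\cN|).
$$
We condition on $(u^\perp,\zeta^\perp)$ and decompose according to the integer part of $|\cN|$. The conditional probability is at most $\varepsilon Z\sum_{j\ge0}(j+2)\ed^{-j^2/2}$, which proves \eqref{eq:goal}.

For the second claim of item 1, take $R=2$ and $J=[-\delta\sqrt T,\delta\sqrt T]$ with $\delta\le1$.
\end{proof}

\begin{proof}[Proof of item 2]
Let $e(t)=\bE|X_t|$, let $S_t=\max_{s\le t}X_s$, and let $\mu(t)$ be a median of $S_t$. For $z>0$, let $\gamma$ be the trajectory through $(t,z)$. By the time reversal symmetry, the event $\{\gamma\le\mu(t)+z\text{ on }[0,t]\}$ has probability $\bP(S_t\le\mu(t))\ge1/2$. It is increasing in $u_\ell$, and so is $\{S_t>\mu(t)+z\}$. If both occur, then $X>\gamma$ at some time, hence $X_t>z$. By Pitt's theorem and the symmetry of $X_t$,
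\begin{equation}\label{eq:levy}
\bP(S_t>\mu(t)+z)\le2\,\bP(X_t>z)\le e(t)/z .
\end{equation}

If $S_{2t}>\mu(t)+2z$, then either $S_t>\mu(t)+z$, or $X_t>z$, or the trajectory issued from $(t,z)$ exceeds $\mu(t)+2z$ before time $2t$. For $z=6e(t)$, these events have total probability at most $5/12$. Therefore
$$
\mu(2t)\le\mu(t)+12e(t).
$$
Moreover, \eqref{eq:levy} gives $\bP(X^*_T\le\mu(T)+4e(T))\ge1/2$. By item 1, $\mu(T)+4e(T)\ge c\sqrt T$ for $T\ge1$. Since $\mu(t)\to0$ as $t\to0$, we conclude that
\begin{equation}\label{eq:sum}
\sum_{j\ge0}e(2^{-j}T)\ge c\sqrt T\qquad(T\ge1).
\end{equation}
As $e(t)\le Ct^{3/4}$ for $t\le1$, this bound survives the limit $\ell\to0$, and it excludes $e(T)=o(\sqrt T)$.

Finally, let $t\le T$ and $x\ge0$. The trajectory issued from $(t,x)$ lies in $[x,\infty)$ at time $T$ with probability at least $1/2$. By Pitt's theorem again, $\bP(X_T>x)\ge\frac12\bP(X_t>x)$, so that $e(t)\le2e(T)$. The sum in \eqref{eq:sum} is thus at most $C+2e(T)(1+\log_2T)$, which gives the second claim.
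\end{proof}

\begin{proof}[Proof of item 3]
A \emph{right crossing} of an interval is a piece of trajectory that starts at its left endpoint, ends at its right endpoint, and lies in its interior in between. Left crossings are defined symmetrically. If $f\le f'$ on $[s,t]\times J$ and $f$ has a right crossing of $J$ within the time interval $[s,t]$, then so does $f'$.

We say that $\cH(w,d)$ holds if, with probability at least $99/100$, no right crossing of $[0,w]$ starts during $[0,d]$ and lasts at most $d$.

\smallskip
1. \emph{One often has to wait.} A right crossing $\gamma$ and a left crossing $\gamma'$ of $[0,w]$ cannot overlap on a time interval of positive length. Indeed, $\gamma\le\gamma'$ at the beginning of the overlap, and $\gamma\ge\gamma'$ at its end. So they would meet, hence coincide on the overlap. This is impossible at its beginning, where one of them starts from an endpoint at which the other is not located.

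Consider the event that a right crossing starts during $[0,d]$ and lasts more than $d$. It is disjoint from the analogous event for left crossings, and has the same probability. Its probability is therefore at most $1/2$.

Let $\nu\in\{0,1,2\}$ be the number of the intervals $[0,d]$ and $[0,2d]$ that contain no right crossing of $[0,w]$. Under $\cH(w,d)$, we obtain
\begin{equation}\label{eq:nu}
\bE\nu\ge\Big(1-\frac1{100}\Big)+\Big(\frac12-\frac2{100}\Big)=1.47 .
\end{equation}

\smallskip
2. \emph{Crossing many intervals.} Suppose that $\cH(w,d)$ holds, with $w\ge20$ and $d\ge1$. Let $N$ be a positive integer with $1.3Nd\le w^2$. We claim that
\begin{multline}\label{eq:many}
\bP\big(\text{there is a right crossing of }[0,1.1Nw]\text{ within }[0,1.3Nd]\big)\\
\le\ed^{-N/70}+CNw^3\ed^{-cw^2/(Nd)}.
\end{multline}
Let $J_j=1.1(j-1)w+[0,w]$ for $1\le j\le N$, and let $u^{(j)}$ be given by Lemma~\ref{lem:decoupling} with $T=1.3Nd$. Set $t_0=0$ and $t_j=t_{j-1}+d\,\nu_j$. Here $\nu_j$ is defined like $\nu$, for the field $u^{(j)}$, the interval $J_j$ and the time origin $t_{j-1}$. The field $u^{(j)}$ is stationary and independent of $t_{j-1}$. So the $\nu_j$ are independent copies of $\nu$. By \eqref{eq:nu} and Hoeffding's inequality,
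$$
\bP(t_N\le1.3Nd)\le\ed^{-(0.17)^2N/2}\le\ed^{-N/70}.
$$
A crossing as in \eqref{eq:many} contains successive right crossings of $J_1,\dots,J_N$. On the event of Lemma~\ref{lem:decoupling}, the $j$-th one ends no earlier than $t_j$, by induction on $j$. Hence $t_N\le1.3Nd$, and \eqref{eq:many} follows.

\smallskip
3. \emph{Renormalization.} Let $w_n=660^nw_0$ and $d_n=720^n$. Then $w_n=w_0d_n^{\,\alpha}$, with
$$
\alpha=\log660/\log720\in(0.98,\,0.987).
$$
We show that $\cH(w_n,d_n)$ holds for all $n$ if $w_0$ is large enough, independently of $\ell$.

By Proposition~\ref{pro:apriori} and Kolmogorov's criterion, for large $w_0$, the trajectory issued from $(0,w_0/2)$ stays in $(0,w_0)$ during $[0,2]$ with probability at least $99/100$. It then prevents any crossing within $[0,2]$. So $\cH(w_0,1)$ holds.

Assume $\cH(w_n,d_n)$. A crossing that starts during $[0,720d_n]$ and lasts at most $720d_n$ lies within one of the twelve time intervals $60id_n+[0,780d_n]$, $0\le i\le11$. We apply \eqref{eq:many} with $N=600$, and note that $w_n^2/d_n\ge w_n^{0.9}$. The probability of such a crossing of $[0,w_{n+1}]$ is at most
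$$
12\Big(\ed^{-60/7}+Cw_n^3\exp(-cw_n^{0.9})\Big).
$$
Since $12\,\ed^{-60/7}<1/400$, this is less than $1/100$ for all $n$ if $w_0$ is large. Thus $\cH(w_{n+1},d_{n+1})$ holds.

\smallskip
4. \emph{Conclusion.} For large $T$, choose $n$ with $d_n\le T^{0.9}<d_{n+1}$, and let $N=\lceil T/d_n\rceil$. Then
$$
N\ge T^{0.1},\qquad1.1Nw_n\le CT^{0.1+0.9\alpha}\le T^{0.99},\qquad\frac{w_n^2}{Nd_n}\ge cT^{0.76}.
$$
If $X$ exceeds $T^{0.99}$ before time $T$, it contains a right crossing of $[0,1.1Nw_n]$ within $[0,1.3Nd_n]$. By \eqref{eq:many}, this has probability at most $C\exp(-cT^{1/10})$. The same bound holds for $-X$ by reflection. The almost sure statement follows from the Borel--Cantelli lemma along integer times.
\end{proof}

\end{document}
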